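# A short proof of the equivariant Eilenberg–Watts theorem for von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a locally compact quantum group $\mathbb G$ act on von Neumann algebras $M$ and $N$. De Ro proved that equivariant $M$-$N$-correspondences are equivalent to normal $\operatorname{Rep}(\mathbb G)$-module functors $\operatorname{Rep}^{\mathbb G}(N)\to\operatorname{Rep}^{\mathbb G}(M)$, first for compact $\mathbb G$ and later in general. We give a short proof for all $\mathbb G$. The key point is that a module functor extends canonically to the $N$-linear maps that are not equivariant. The classical Eilenberg–Watts argument then applies. The categorical characterization of equivariant Morita equivalence follows.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group and let $(M,\alpha)$, $(N,\beta)$ be $\mathbb G$-$W^*$-algebras. Write
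$$\mathbf{Fun}=\operatorname{Fun}_{\operatorname{Rep}(\mathbb G)}\big(\operatorname{Rep}^{\mathbb G}(N),\operatorname{Rep}^{\mathbb G}(M)\big)$$
for the category of normal module $*$-functors. Definitions are recalled in §2. No compactness or separability is assumed.

**Theorem A.** *For $F\in\mathbf{Fun}$, the covariant representation $F(L^2N)$ carries a canonical right $N$-action making it an equivariant correspondence. The functors*
$$P:\operatorname{Corr}^{\mathbb G}(M,N)\to\mathbf{Fun},\qquad E\mapsto E\boxtimes_N-,$$
$$Q:\mathbf{Fun}\to\operatorname{Corr}^{\mathbb G}(M,N),\qquad F\mapsto F(L^2N),\quad s\mapsto s_{L^2N},$$
*are quasi-inverse. In particular, for each $F\in\mathbf{Fun}$ there is a unique unitary module transformation $F\Rightarrow Q(F)\boxtimes_N-$ whose component at $L^2N$ is the canonical identification $Q(F)\cong Q(F)\boxtimes_NL^2N$.*

**Corollary B.** *$(M,\alpha)$ and $(N,\beta)$ are equivariantly Morita equivalent if and only if $\operatorname{Rep}^{\mathbb G}(M)$ and $\operatorname{Rep}^{\mathbb G}(N)$ are equivalent as $\operatorname{Rep}(\mathbb G)$-module $W^*$-categories.*

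### Previous results

For trivial $\mathbb G$ these statements go back to Rieffel [Ri]. In [DR1], De Ro constructed $P$ and $Q$, proved $QP\cong\mathrm{id}$ and Corollary B (Theorem 3.10 there), and proved Theorem A for compact $\mathbb G$ (Theorem 4.5 there). He removed compactness in [DR2, Theorem 3.8]. Related results exist for finite-dimensional Hopf algebras [AM] and for actions of compact quantum groups on $C^*$-algebras [DCY], [Ho, Theorem 3.14].

### What is new

The statements are De Ro's; the contribution here is the proof.

The classical argument meets two obstacles in $\operatorname{Rep}^{\mathbb G}(N)$. The right multiplications $\rho_N(n)$ on $L^2N$ need not be morphisms, and $L^2N$ need not be a generator. We remove both at once. Lemma 1 describes all $N$-linear maps by one equation in the module category. Module functors preserve this equation, so each $F$ extends to a functor $\tilde F$ on all $N$-linear maps.

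| Step | In [DR1] | Here |
|---|---|---|
| Right $N$-action | Use the standard form of $N\rtimes\mathbb G$ to build a correspondence of crossed products, prove equivariance for the dual quantum group, then descend | $\rho(n)=\tilde F(\rho_N(n))$ |
| $Q$ is fully faithful | Identify $\operatorname{Rep}^{\mathbb G}(N)$ with $\operatorname{Rep}(N\rtimes\mathbb G)$ by compactness, check naturality on generators of $\operatorname{End}(L^2N\otimes L^2\mathbb G\otimes L^2\mathbb G)$, then apply Rieffel's extension theorem | Lemma 3 and the explicit formula (10) |
| Morita equivalence | Restrict to representations of crossed products and transfer Morita equivalence back | $\tilde F$ is fully faithful when $F$ is |

The paper [DR2] also works in the crossed product framework. Our comparison with it concerns the tools set out in its §§1–2. These include the embedding $\operatorname{Rep}(N\rtimes\mathbb G)\subseteq\operatorname{Rep}^{\mathbb G}(N)$, crossed products of correspondences, and Rieffel's extension theorem. None of them appears below, and neither does the dual quantum group. We do not reprove the other theorems of [DR2].

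No result of [DR1] or [DR2] is used. Besides the definition of Connes fusion and elementary von Neumann algebra theory, Theorem A needs only the standard facts (G1)–(G4) below. All four are also used in [DR1].

Several ideas are borrowed. Detecting $L^\infty(\mathbb G)$ by commutation with an absorption unitary occurs, for right multiplications on $L^2N$, inside the proof of [DR1, Theorem 3.5]. Fell absorption is central in [DR2] too. Lemma 1 is an analogue of de-equivariantization for finite groups [DGNO], and formula (10) is the usual generator argument of [Ri].

## 2. Definitions and standard facts

### Quantum groups

Let $A=L^\infty(\mathbb G)$ act standardly on $L^2\mathbb G$, with coproduct $\Delta$ and unitary antipode $R$. Every $\omega\in A_*$ is a vector functional $\langle\xi,\cdot\,\eta\rangle$.

An object of $\operatorname{Rep}(\mathbb G)$ is a Hilbert space $H$ with a unitary $U=U_H\in B(H)\bar\otimes A$ such that $(\mathrm{id}\otimes\Delta)U=U_{12}U_{13}$. Morphisms are the *equivariant* bounded maps, meaning $(x\otimes1)U_H=U_{H'}(x\otimes1)$. The tensor product $H\otimes L$ carries $U_{H,13}U_{L,23}$.

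We quote two facts from [KV1, KV2], in the conventions of [DCDR, §1].

**(G1)** The right regular representation $V\in B(L^2\mathbb G)\bar\otimes A$ satisfies $\Delta(a)=V(a\otimes1)V^*$ for $a\in A$. If $\Delta(a)=a\otimes1$, then $a$ is a scalar.

**(G2)** The left regular unitary $W$ satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$. Its slices $(\mathrm{id}\otimes\omega)W$, for $\omega\in B(L^2\mathbb G)_*$, are $\sigma$-weakly dense in $A$. There is a self-adjoint unitary $u$ with $uAu=A'$ and $(u\otimes1)W_{21}(u\otimes1)=V$.

Write $K=(L^2\mathbb G,V)$, and write $K_0$ for $L^2\mathbb G$ with the trivial representation. We need Fell absorption on both sides. First, by (G1), every representation $U$ satisfies
$$U_{13}V_{23}=U_{12}^*V_{23}U_{12}.\tag{1}$$
Second, put $Y=(u\otimes u)W(u\otimes u)$. Conjugating the pentagon equation $W_{31}W_{32}W_{12}=W_{12}W_{31}$ by $u\otimes u\otimes1$ gives $V_{13}V_{23}Y_{12}=Y_{12}V_{13}$. Hence
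$$Y:K\otimes K_0\to K\otimes K\ \text{ is equivariant, and its slices }(\mathrm{id}\otimes\omega)Y\text{ are $\sigma$-weakly dense in }A'.\tag{2}$$

### Actions and correspondences

An action is an injective normal unital $*$-homomorphism $\beta:N\to N\bar\otimes A$ with $(\beta\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\Delta)\beta$.

**(G3)** (Podleś density, [KS, Corollary 2.7].) For every action, the elements $(\mathrm{id}\otimes\omega)\beta(n)$, with $n\in N$ and $\omega\in A_*$, span a $\sigma$-weakly dense subspace of $N$.

An object of $\operatorname{Rep}^{\mathbb G}(N)$ is an $H\in\operatorname{Rep}(\mathbb G)$ with a normal unital representation $\pi_H$ of $N$ such that
$$(\pi_H\otimes\mathrm{id})\beta(n)=U_H(\pi_H(n)\otimes1)U_H^*.$$
We write $\operatorname{Hom}_N(H,H')$ for **all** bounded $N$-linear maps, and reserve the word **morphism** for the equivariant ones. For $L\in\operatorname{Rep}(\mathbb G)$, the space $H\otimes L$ is again an object, with $N$ acting on the first factor.

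An object of $\operatorname{Corr}^{\mathbb G}(M,N)$ is an $E\in\operatorname{Rep}^{\mathbb G}(M)$ with a normal unital anti-$*$-homomorphism $\rho:N\to\pi_E(M)'$ such that
$$U_E^*(\rho(n)\otimes1)U_E=(\rho\otimes R)\beta(n).\tag{3}$$
Morphisms are the equivariant bimodule maps. We call $E$ a *Morita correspondence* if $\pi_E$ and $\rho$ are faithful and $\rho(N)=\pi_E(M)'$. Equivariant Morita equivalence means that such an $E$ exists.

**(G4)** (Canonical implementation, [Va].) The standard bimodule $(L^2N,\pi_N,\rho_N)$ carries a canonical representation $U_\beta$ making it an object of $\operatorname{Corr}^{\mathbb G}(N,N)$.

Recall that $\operatorname{Hom}_N(L^2N,L^2N)=\rho_N(N)$.

### Module functors

A *module functor* is a linear $*$-functor $F:\operatorname{Rep}^{\mathbb G}(N)\to\operatorname{Rep}^{\mathbb G}(M)$ with unitary morphisms $T_{H,L}:F(H\otimes L)\to FH\otimes L$. These are natural in $H$ and $L$, the map $T_{H,\mathbb C}$ is the canonical identification, and
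$$T_{H,L\otimes L'}=(T_{H,L}\otimes1)\,T_{H\otimes L,L'}.\tag{4}$$
The functor is *normal* if it is normal on each endomorphism algebra. It is an *equivalence* if it is fully faithful and essentially surjective.

A *module transformation* $s:(F,T)\Rightarrow(F',T')$ is a natural transformation with $T'_{H,L}\,s_{H\otimes L}=(s_H\otimes1)T_{H,L}$. These are the morphisms of $\mathbf{Fun}$.

### Connes fusion and the functor $P$

We follow [DCDR, §5.2]. The space $E\boxtimes_NH$ is the separated completion of the span of symbols $y\otimes_N\xi$, where $y:L^2N\to E$ is bounded and right $N$-linear and $\xi\in H$. The inner product is $\langle\xi,\pi_H(y^*y')\xi'\rangle$, with $y^*y'$ viewed in $N$. The algebra $M$ acts on $y$. Under the identification $(E\boxtimes_NH)\otimes K=(E\otimes K)\boxtimes_{N\bar\otimes A}(H\otimes K)$, the representation of $\mathbb G$ is
$$(y\otimes_N\xi)\otimes\eta\ \longmapsto\ U_E(y\otimes1)U_\beta^*\otimes_{N\bar\otimes A}U_H(\xi\otimes\eta).$$

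Every $x\in\operatorname{Hom}_N(H,H')$ induces a map $1\boxtimes x:y\otimes_N\xi\mapsto y\otimes_Nx\xi$, and this assignment is a normal $*$-functor. Its restriction to morphisms, with
$$T_{H,L}\big(y\otimes_N(\xi\otimes\eta)\big)=(y\otimes_N\xi)\otimes\eta,$$
is the module functor $P(E)$. On morphisms of correspondences, $P(t)=t\boxtimes1$.

The usual unit map $\varepsilon_E:E\boxtimes_NL^2N\to E$, $y\otimes_N\xi\mapsto y\xi$, is a bimodule unitary, natural in $E$. It is equivariant, because for $H=L^2N$ the factors $U_\beta^*$ and $U_H$ above cancel on evaluation.

## 3. Extending a module functor to all $N$-linear maps

For $H,H'\in\operatorname{Rep}(\mathbb G)$, $x\in B(H,H')$ and $\omega\in A_*$, put
$$\delta(x)=U_{H'}^*(x\otimes1)U_H:\ H\otimes K\to H'\otimes K,\qquad x_\omega=(\mathrm{id}\otimes\omega)\delta(x).$$
The map $\delta$ is linear, injective and normal, and it preserves products and adjoints. Moreover, $x$ is equivariant exactly when $\delta(x)=x\otimes1$.

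**Lemma 1.** *For $H,H'\in\operatorname{Rep}^{\mathbb G}(N)$, the map $\delta$ is a bijection from $\operatorname{Hom}_N(H,H')$ onto the set of morphisms $z:H\otimes K\to H'\otimes K$ satisfying*
$$(z\otimes1_K)(1_H\otimes Y)=(1_{H'}\otimes Y)(z\otimes1_{K_0}).\tag{$*$}$$

*Proof.* Let $z:H\otimes K\to H'\otimes K$ be bounded, and put $X=U_{H'}zU_H^*$. By (2), equation $(*)$ says that $z$ commutes with $1\otimes A'$. Equivalently, $X\in B(H,H')\bar\otimes A$. By (1), $z$ is equivariant if and only if $X_{12}$ commutes with $V_{23}$. By (G1), applied to the slices of $X$ in $A$, these two conditions together say exactly that $X=x\otimes1$ for some $x\in B(H,H')$. That is, $z=\delta(x)$.

Finally, $\delta(x)$ is $N$-linear if and only if $x\otimes1$ intertwines $(\pi_H\otimes\mathrm{id})\beta$ and $(\pi_{H'}\otimes\mathrm{id})\beta$. By slicing and (G3), this holds if and only if $x$ is $N$-linear. ∎

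Fix $F\in\mathbf{Fun}$. For a morphism $z:H\otimes L\to H'\otimes L'$, with these factorizations specified, define
$$z^F=T_{H',L'}\,F(z)\,T_{H,L}^*:\ FH\otimes L\to FH'\otimes L'.$$
This operation preserves products and adjoints. Naturality of $T$ and (4) give
$$(1_H\otimes t)^F=1_{FH}\otimes t,\qquad(z\otimes1_{L''})^F=z^F\otimes1_{L''}\tag{5}$$
for every morphism $t$ and object $L''$ of $\operatorname{Rep}(\mathbb G)$.

Consequently, if $z$ satisfies $(*)$, so does $z^F$. Apply Lemma 1 to $N$ and then to $M$. For each $x\in\operatorname{Hom}_N(H,H')$ we obtain a unique $\tilde Fx\in\operatorname{Hom}_M(FH,FH')$ such that
$$\boxed{\ \delta(\tilde Fx)=\delta(x)^F.\ }\tag{6}$$

For a vector $\eta\in L$, let $\theta_\eta:H\to H\otimes L$ be the $N$-linear map $\xi\mapsto\xi\otimes\eta$. We use the same symbol for every $H$. If $\omega=\langle\xi,\cdot\,\eta\rangle$ with $\xi,\eta\in K$, then
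$$x_\omega=\theta_\xi^*\,\delta(x)\,\theta_\eta.\tag{7}$$

**Proposition 2.**

(a) *$\tilde F$ is a normal $*$-functor, and it agrees with $F$ on morphisms.*

(b) *$\tilde F\theta_\eta=T_{H,L}^*\theta_\eta$ for all $H$, $L$ and $\eta\in L$.*

(c) *$\tilde F(x_\omega)=(\tilde Fx)_\omega$ for all $x\in\operatorname{Hom}_N(H,H')$ and $\omega\in A_*$.*

*Proof.* (a) By (6), $\tilde Fx\otimes1=U_{FH'}\,\delta(x)^F\,U_{FH}^*$. The right side is linear in $x$, preserves identities, products and adjoints, and is normal when $H=H'$. If $x$ is a morphism, then $\delta(x)^F=(x\otimes1)^F=Fx\otimes1=\delta(Fx)$, so $\tilde Fx=Fx$.

(b) Define $t:K\to L\otimes K$ by $t\zeta=U_L^*(\eta\otimes\zeta)$. It is equivariant by (1). For any $H\in\operatorname{Rep}(\mathbb G)$,
$$\delta(\theta_\eta)=U_{L,23}^*U_{H,13}^*(\theta_\eta\otimes1)U_H=1_H\otimes t.$$
Since $T_{H,L}$ is equivariant, (6), (4) and (5) give
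$$\delta(T_{H,L}\,\tilde F\theta_\eta)=(T_{H,L}\otimes1)\,T_{H\otimes L,K}\,F(1_H\otimes t)\,T_{H,K}^*=1_{FH}\otimes t=\delta(\theta_\eta).$$
The claim follows because $\delta$ is injective.

(c) Apply $\tilde F$ to (7). By (a), (b) and (6), the result is $\theta_\xi^*\,\delta(x)^F\,\theta_\eta=(\tilde Fx)_\omega$. ∎

Every normal representation $H$ of $N$ embeds, as an $N$-module, in a direct sum of copies of $L^2N$. So there are $e_i\in\operatorname{Hom}_N(L^2N,H)$ with $\sum_ie_ie_i^*=1$ strongly. By Proposition 2(a),
$$\sum_i\tilde F(e_i)\tilde F(e_i)^*=1_{FH}.\tag{8}$$

**Lemma 3.** *Let $F,F'\in\mathbf{Fun}$. A family $s_H\in\operatorname{Hom}_M(FH,F'H)$ is a module transformation if and only if $s_{L^2N}$ is equivariant and*
$$s_{H'}\,\tilde F(x)=\tilde F'(x)\,s_H\qquad\text{for all }H,H'\text{ and all }x\in\operatorname{Hom}_N(H,H').$$

*Proof.* Suppose that $s$ is natural with respect to morphisms and compatible with $T$ and $T'$. Naturality for the morphism $\delta(x)$ then reads, by (6),
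$$(s_{H'}\otimes1)\,\delta(\tilde Fx)=\delta(\tilde F'x)\,(s_H\otimes1).\tag{9}$$
If $s$ is a module transformation, we also have $s_H\otimes1=\delta(s_H)$ for every $H$. So (9) and injectivity of $\delta$ give the stated identity.

Conversely, assume the stated conditions. By Proposition 2(a), $s$ is natural with respect to morphisms. Taking $x=\theta_\eta$ and using Proposition 2(b) gives
$$T'_{H,L}\,s_{H\otimes L}\,T_{H,L}^*\,\theta_\eta=\theta_\eta s_H=(s_H\otimes1)\theta_\eta\qquad(\eta\in L).$$
Thus $s$ is compatible with $T$ and $T'$, and (9) holds.

It remains to see that each $s_H$ is equivariant. By (9) and equivariance of $s_{L^2N}$,
$$(s_H\otimes1)\,\delta(\tilde Fe_i)=\delta\big(\tilde F'(e_i)\,s_{L^2N}\big)=\delta(s_H)\,\delta(\tilde Fe_i).$$
Multiply on the right by $\delta(\tilde Fe_i)^*$ and sum over $i$. By (8), $s_H\otimes1=\delta(s_H)$. ∎

## 4. Proof of Theorem A

**Step 1: the functor $Q$.** On $E=F(L^2N)$ define
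$$\rho(n)=\tilde F(\rho_N(n)).$$
By Proposition 2(a), this is a normal unital anti-$*$-homomorphism $N\to\pi_E(M)'$. After slicing, condition (3) becomes
$$\rho(n)_\omega=\rho\big((\mathrm{id}\otimes\omega\circ R)\beta(n)\big)\qquad(n\in N,\ \omega\in A_*).$$
This holds for $\rho_N$ by (G4), and hence for $\rho$ by Proposition 2(c). So $E$ is an equivariant correspondence $Q(F)$. Written out using (6), this right action is the one defined in [DR1].

If $s$ is a module transformation, then $s_{L^2N}$ is right $N$-linear by Lemma 3. Hence $Q$ is a functor.

**Step 2: $Q$ is fully faithful.** Let $t:Q(F)\to Q(F')$ be a morphism of correspondences. By Lemma 3 and (8), a module transformation with $s_{L^2N}=t$ must be given by
$$s_H=\sum_i\tilde F'(e_i)\,t\,\tilde F(e_i)^*.\tag{10}$$
This proves uniqueness.

For existence, define $s_H$ by (10). The rows $(\tilde Fe_i)_i$ and $(\tilde F'e_i)_i$ are coisometries by (8), so the sum converges strongly to a bounded $M$-linear map. For $y\in\operatorname{Hom}_N(L^2N,H)$ we have $e_i^*y\in\rho_N(N)$. Since $t$ is right $N$-linear,
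$$s_H\tilde F(y)=\sum_i\tilde F'(e_i)\,t\,\tilde F(e_i^*y)=\sum_i\tilde F'(e_i)\tilde F'(e_i^*y)\,t=\tilde F'(y)\,t.$$
In particular, $s_{L^2N}=t$. For $x\in\operatorname{Hom}_N(H,H')$ we obtain
$$s_{H'}\tilde F(x)\tilde F(e_i)=\tilde F'(xe_i)\,t=\tilde F'(x)\,s_H\tilde F(e_i).$$
By (8), $s_{H'}\tilde F(x)=\tilde F'(x)s_H$. So $s$ is a module transformation by Lemma 3.

**Step 3: $QP\cong\mathrm{id}$.** Let $F=P(E)$. By Proposition 2(a) and (b), the $*$-functors $\tilde F$ and $x\mapsto1\boxtimes x$ agree on morphisms and on the maps $\theta_\eta$. By (7), they agree on the operators
$$\rho_N(n)_\omega=\rho_N\big((\mathrm{id}\otimes\omega\circ R)\beta(n)\big).$$
By (G3) and normality, they agree on all of $\rho_N(N)$. Thus $QP(E)$ is $E\boxtimes_NL^2N$ with its usual right action, and $\varepsilon:QP\Rightarrow\mathrm{id}$ is a natural unitary isomorphism.

**Step 4: $PQ\cong\mathrm{id}$.** By Steps 2 and 3, there is a unique module transformation $\sigma_F:F\Rightarrow PQ(F)$ with $Q(\sigma_F)=\varepsilon_{Q(F)}^*$. Its componentwise adjoint is also a module transformation. The identities saying that $\sigma_F$ is unitary and natural in $F$ hold after applying $Q$, because $\varepsilon$ is unitary and natural. Since $Q$ is faithful, they hold for $\sigma_F$ itself. ∎

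## 5. Proof of Corollary B

Let $F:\operatorname{Rep}^{\mathbb G}(N)\to\operatorname{Rep}^{\mathbb G}(M)$ be a module equivalence. It is normal, since $*$-isomorphisms of von Neumann algebras are normal. Put $E=Q(F)$.

The operation $z\mapsto z^F$ is bijective on morphism spaces. So by (5), $z$ satisfies $(*)$ if and only if $z^F$ does. By Lemma 1, $\tilde F$ is fully faithful. In particular, it maps $\rho_N(N)$ bijectively onto $\pi_E(M)'$. Hence $\rho$ is faithful and $\rho(N)=\pi_E(M)'$.

Choose $H$ with $FH\cong L^2M$. If $\pi_E(m)=0$, then by (8)
$$\pi_{FH}(m)=\sum_i\tilde F(e_i)\,\pi_E(m)\,\tilde F(e_i)^*=0,$$
so $m=0$. Therefore $E$ is a Morita correspondence.

The converse follows, as in [DR1], from the known properties of fusion. Equivariant fusion is associative and unital up to natural unitaries [DCDR, §5.2]. For a Morita correspondence $E$, the conjugate $\overline E\in\operatorname{Corr}^{\mathbb G}(N,M)$ satisfies
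$$\overline E\boxtimes_ME\cong L^2N,\qquad E\boxtimes_N\overline E\cong L^2M$$
as equivariant correspondences [DCDR, Proposition 5.10]. Thus $\overline E\boxtimes_M-$ is a quasi-inverse of the module functor $P(E)$. ∎
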